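\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand*{\freeprod}{\ast_{a \in A} \Gamma_{a}}
\newcommand*{\len}[1]{\lVert #1 \rVert}

\begin{document}
\title{A short proof of automatic continuity for free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Slutsky proved that a homomorphism from a completely metrizable group into a free product either has an open kernel
  or takes values in a conjugate of a factor.  We give a short proof, in which the powers in Dudley's classical
  argument are replaced by iterated commutators with a fixed element.  The only fact about free products that it needs
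  is the normal form theorem.
\end{abstract}

\maketitle

\section{Introduction and background}
\label{sec:introduction}

For some discrete groups \( \Gamma \), every abstract homomorphism from a sufficiently complete topological group into
\( \Gamma \) is continuous, that is, has an open kernel.  The model result is due to R.~M.~Dudley \cite{Dudley}.

\begin{theorem}[Dudley]
  If \( G \) is completely metrizable or locally compact Hausdorff, then all homomorphisms from \( G \) to a free group
  have open kernels.
\end{theorem}

When the target is a free product, nothing can be said about a homomorphism into a single factor, because the factors
are arbitrary groups.  S.~A.~Morris and P.~Nickolas \cite{MN} showed that for locally compact domains this is, up to
conjugation, the only exception.  Amalgams and actions on trees were then studied by R.~Alperin \cite{Alperin} for
locally compact groups and by C.~Rosendal \cite{Rosendal} for completely metrizable ones.  K.~Eda \cite{Eda} obtained a
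related theorem for homomorphisms from the Hawaiian earring group into free products.  The completely metrizable
counterpart of the Morris--Nickolas theorem was proved by K.~Slutsky \cite{Slutsky}.

\begin{theorem}[Slutsky]
  \label{thm:main}
  Let \( G \) be a completely metrizable group, let \( \Gamma = \freeprod \) be a free product of arbitrary groups, and
  let \( \phi : G \to \Gamma \) be a homomorphism.  Then either \( \phi \) is continuous for the discrete topology on
  \( \Gamma \), or \( \phi(G) \subseteq \gamma \Gamma_{a} \gamma^{-1} \) for some \( a \in A \) and
  \( \gamma \in \Gamma \).
\end{theorem}

\begin{corollary}[Slutsky]
  \label{cor:discrete}
  A free product with at least two non-trivial factors carries no completely metrizable group topology other than the
  discrete one.
\end{corollary}

The proof in \cite{Slutsky} rests on two long case analyses of cancellation, four separate runs of Dudley's
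construction, and the Kurosh subgroup theorem.  O.~Bogopolski and S.~M.~Corson \cite[Theorem A]{BC} later proved a much
more general theorem, from which Theorem \ref{thm:main} can be deduced by means of the Bass--Serre tree.  Their proof
uses the theory of acylindrical actions on hyperbolic spaces.  The purpose of this note is to prove Theorem
\ref{thm:main} directly from the normal form theorem.

\bigskip

To explain the idea we recall how Dudley argues.  Given a discontinuous \( \phi \), he takes elements
\( g_{m} \notin \ker \phi \) that tend to the identity very fast, and uses completeness to solve the system
\[ h_{m} = g_{m} h_{m+1}^{r_{m}}, \qquad m = 1, 2, \ldots, \]
where the exponents \( r_{m} \) are large.  Nested equations of this kind go back to G.~Higman \cite{Higman}.  In a free
group high powers of non-trivial elements are long, and this leaves no possible value for the length of
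\( \phi(h_{1}) \).  In a free product the powers of a conjugate of a letter have bounded length, and most of the work in
\cite{Slutsky} goes into keeping the limits \( \phi(h_{m}) \) away from such elements.

We use these elements instead of avoiding them.  Suppose that \( \tau = \phi(t) \) is a non-trivial element of
\( \Gamma_{a} \), and count only the letters that lie outside \( \Gamma_{a} \).  Then the map
\( \gamma \mapsto \gamma \tau \gamma^{-1} \tau^{-1} \) exactly doubles the length of \emph{every} element of
\( \Gamma \), whatever its order.  It is induced by the continuous map \( x \mapsto x t x^{-1} t^{-1} \) on \( G \),
whose iterates can take the place of Dudley's powers.  The conclusion is that \( \phi^{-1}(\Gamma_{a}) \) is open.  If
no conjugate of \( \phi \) has such a \( \tau \) in its image, then the troublesome elements are absent and squaring
does the job.

The limit construction below is Dudley's.  The use of a single map that increases length follows Corson's uniformly
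monotone length functions \cite{Corson}, for which the map is a fixed power \( x \mapsto x^{k} \).  Automatic continuity
in that setting was proved by G.~R.~Conner and Corson \cite{CC}.  The computations with reduced words are classical.
What we add is the choice of the commutator map, paired with a length function that vanishes on a factor.

Section \ref{sec:lengths} contains the computations with reduced words, Section \ref{sec:expanding} gives Dudley's
argument in the form that we need, and Section \ref{sec:proof} combines the two.

\section{Two length functions on a free product}
\label{sec:lengths}

A \emph{length function} on a group is a map \( \len{\cdot} \) into \( \mathbb{N} = \{0,1,2,\ldots\} \) such that
\( \len{e} = 0 \), \( \len{x^{-1}} = \len{x} \) and \( \len{xy} \le \len{x} + \len{y} \).  The elements of length zero
form a subgroup, and multiplication by one of them does not change length.

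Let \( \Gamma = \freeprod \).  A \emph{letter} is a non-trivial element of a factor, and a word is \emph{reduced} if
adjacent letters come from different factors.  By the normal form theorem \cite[Chapter IV, \S 1]{LS}, each
\( \gamma \in \Gamma \) is represented by exactly one reduced word.  Let \( |\gamma| \) be the number of letters in this
word, and for \( a \in A \) let \( |\gamma|_{a} \) be the number of those that are not in \( \Gamma_{a} \).  Cancelling
or merging adjacent letters cannot increase either count, so both are length functions.  The first vanishes exactly on
\( \{e\} \), and the second exactly on \( \Gamma_{a} \).

\begin{lemma}
  \label{lem:words}
  Let \( \gamma \in \Gamma \).
  \begin{enumerate}[(i)]
  \item\label{item:conjugate} If \( \tau \in \Gamma_{a} \setminus \{e\} \), then
    \( |\gamma \tau \gamma^{-1}|_{a} = 2 |\gamma|_{a} \).
  \item\label{item:square} If \( \gamma \) is not conjugate to an element of a factor, then
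    \( |\gamma^{2}| > |\gamma| \).
  \end{enumerate}
\end{lemma}

\begin{proof}
  \eqref{item:conjugate} Write \( \gamma = \alpha z \), where \( z \in \Gamma_{a} \) and the reduced word \( \alpha \)
  does not end in a letter from \( \Gamma_{a} \).  Since \( z \tau z^{-1} \) is a letter from \( \Gamma_{a} \), the word
  \( \alpha (z \tau z^{-1}) \alpha^{-1} \) is reduced.  It represents \( \gamma \tau \gamma^{-1} \) and has
  \( 2|\alpha|_{a} = 2|\gamma|_{a} \) letters outside \( \Gamma_{a} \).

  \eqref{item:square} Write the reduced word for \( \gamma \) as \( \alpha x_{1} \cdots x_{k} \alpha^{-1} \), where the
  \( x_{i} \) are letters and \( \alpha \) is as long as possible.  Then \( k \ge 2 \) by the hypothesis, and
  \( x_{k} x_{1} \ne e \) by maximality.  Hence the word \( \alpha x_{1} \cdots x_{k} x_{1} \cdots x_{k} \alpha^{-1} \)
  is either reduced, or becomes reduced when the middle pair \( x_{k} x_{1} \) is merged into one letter.  So
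  \( |\gamma^{2}| \ge |\gamma| + k - 1 > |\gamma| \).
\end{proof}

\section{Expanding maps force open subgroups}
\label{sec:expanding}

In this section \( G \) is a topological group, \( \len{\cdot} \) is a length function on \( G \), not assumed to be
continuous, and \( H = \{ x \in G : \len{x} = 0 \} \).

\begin{definition}
  A map \( s : G \to G \) is \emph{expanding} if \( s(e) = e \), \( s(H) \subseteq H \), and \( \len{s(x)} > \len{x} \)
  for all \( x \notin H \).
\end{definition}

\begin{lemma}
  \label{lem:open}
  If \( G \) is completely metrizable and admits a continuous expanding map, then \( H \) is open.
\end{lemma}

\begin{proof}
  Let \( s \) be such a map and let \( s^{k} \) denote its \( k \)-th iterate.  For \( g \notin H \) put
  \[ f_{g}(x) = g \cdot s^{\len{g} + 1}(x). \]
  The map \( f_{g} \) is continuous, \( f_{g}(e) = g \), and
  \begin{equation}
    \label{eq:growth}
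    \len{f_{g}(x)} > \len{x} \quad \text{for all } x \in G.
  \end{equation}
  Indeed, if \( x \in H \), then \( \len{f_{g}(x)} = \len{g} > 0 \).  If \( x \notin H \), then each application of
  \( s \) adds at least one to the length, so
  \( \len{f_{g}(x)} \ge \len{s^{\len{g}+1}(x)} - \len{g} \ge \len{x} + 1 \).

  Suppose that the subgroup \( H \) is not open.  Then every neighbourhood of \( e \) contains a point outside \( H \).
  Let \( d \) be a compatible complete metric on \( G \).  Choose \( g_{1}, g_{2}, \ldots \notin H \) recursively,
  writing \( f_{n} = f_{g_{n}} \), with \( g_{n} \) so close to \( e \) that
  \[ d\bigl( f_{m} \circ \cdots \circ f_{n-1}(g_{n}),\ f_{m} \circ \cdots \circ f_{n-1}(e) \bigr) < 2^{-n}
    \quad \text{for all } 1 \le m < n. \]
  This is possible because the condition involves finitely many continuous maps, all of them already chosen.  Since
  \( g_{n} = f_{n}(e) \), it implies that for each \( m \) the limit
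  \[ h_{m} = \lim_{n \to \infty} f_{m} \circ \cdots \circ f_{n}(e) \]
  exists.  The continuity of \( f_{m} \) gives \( h_{m} = f_{m}(h_{m+1}) \).  By \eqref{eq:growth},
  \( \len{h_{1}} > \len{h_{2}} > \cdots \) is an infinite decreasing sequence of natural numbers, a contradiction.
\end{proof}

\section{Continuity of homomorphisms into free products}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  \emph{Case 1: no non-trivial element of \( \phi(G) \) is conjugate to an element of a factor.}  Put
  \[ \len{x} = |\phi(x)|, \qquad s(x) = x^{2}. \]
  Here \( H = \ker \phi \), and \( s \) is expanding by Lemma \ref{lem:words}\eqref{item:square}.  By Lemma
  \ref{lem:open} the kernel is open, so \( \phi \) is continuous.

  \medskip

  \emph{Case 2: some non-trivial element of \( \phi(G) \) is conjugate to an element of a factor \( \Gamma_{a} \).}
  Composing \( \phi \) with an inner automorphism of \( \Gamma \) does not affect the statement, so we may assume that
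  \( \phi(t) \in \Gamma_{a} \setminus \{e\} \) for some \( t \in G \).  Put
  \[ \len{x} = |\phi(x)|_{a}, \qquad s(x) = x t x^{-1} t^{-1}. \]
  Now \( H = \phi^{-1}(\Gamma_{a}) \).  Since \( \len{t} = 0 \), Lemma \ref{lem:words}\eqref{item:conjugate} gives
  \( \len{s(x)} = 2\len{x} \) for all \( x \in G \).  Also \( s(e) = e \), so \( s \) is expanding, and \( H \) is open
  by Lemma \ref{lem:open}.

  If \( H = G \), then \( \phi(G) \subseteq \Gamma_{a} \).  Otherwise pick \( g \notin H \).  As
  \( |\phi(g)|_{a} > 0 \), Lemma \ref{lem:words}\eqref{item:conjugate} shows that
  \( \Gamma_{a} \cap \phi(g) \Gamma_{a} \phi(g)^{-1} = \{e\} \).  Therefore \( \ker \phi = H \cap g H g^{-1} \) is open,
  and \( \phi \) is continuous.
\end{proof}

Corollary \ref{cor:discrete} is the special case in which \( \phi \) is the identity map of \( \Gamma \).

\begin{remark}
  The same proof gives the theorem of Morris and Nickolas, because Lemma \ref{lem:open} also holds for locally compact
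  Hausdorff \( G \).  One only has to replace the Cauchy sequences by the usual compactness argument (compare
  \cite{Dudley,CC}).  Suppose that \( H \) is not open, and start with a compact neighbourhood \( U_{1} \) of \( e \).
  Given \( U_{n} \), pick \( g_{n} \notin H \) in its interior, put \( f_{n} = f_{g_{n}} \), and pick a compact
  neighbourhood \( U_{n+1} \) of \( e \) with \( f_{n}(U_{n+1}) \subseteq U_{n} \).  The non-empty compact sets
  \( f_{1} \circ \cdots \circ f_{n}(U_{n+1}) \) decrease, so they have a common point.  By \eqref{eq:growth} its length
  is at least \( n \) for every \( n \), which is impossible.
\end{remark}

\begin{thebibliography}{Dud61}

\bibitem[Alp82]{Alperin}
R.~Alperin, \emph{Locally compact groups acting on trees}, Pacific J. Math. \textbf{100} (1982), 23--32.

\bibitem[BC22]{BC}
O.~Bogopolski and S.~M.~Corson, \emph{Abstract homomorphisms from some topological groups to acylindrically hyperbolic
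  groups}, Math. Ann. \textbf{384} (2022), 1017--1055.

\bibitem[CC19]{CC}
G.~R.~Conner and S.~M.~Corson, \emph{A note on automatic continuity}, Proc. Amer. Math. Soc. \textbf{147} (2019),
1255--1268.

\bibitem[Cor16]{Corson}
S.~M.~Corson, \emph{Torsion-free word hyperbolic groups are noncommutatively slender}, Internat. J. Algebra Comput.
\textbf{26} (2016), 1467--1482.

\bibitem[Dud61]{Dudley}
R.~M.~Dudley, \emph{Continuity of homomorphisms}, Duke Math. J. \textbf{28} (1961), 587--594.

\bibitem[Eda11]{Eda}
K.~Eda, \emph{Atomic property of the fundamental groups of the Hawaiian earring and wild locally path-connected spaces},
J. Math. Soc. Japan \textbf{63} (2011), 769--787.

\bibitem[Hig52]{Higman}
G.~Higman, \emph{Unrestricted free products, and varieties of topological groups}, J. London Math. Soc. \textbf{27}
(1952), 73--81.

\bibitem[LS77]{LS}
R.~C.~Lyndon and P.~E.~Schupp, \emph{Combinatorial group theory}, Springer, Berlin, 1977.

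\bibitem[MN76]{MN}
S.~A.~Morris and P.~Nickolas, \emph{Locally compact group topologies on an algebraic free product of groups}, J. Algebra
\textbf{38} (1976), 393--397.

\bibitem[Ros11]{Rosendal}
C.~Rosendal, \emph{Completely metrisable groups acting on trees}, J. Symbolic Logic \textbf{76} (2011), 1005--1022.

\bibitem[Slu13]{Slutsky}
K.~Slutsky, \emph{Automatic continuity for homomorphisms into free products}, J. Symbolic Logic \textbf{78} (2013),
1288--1306.

\end{thebibliography}

\end{document}
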